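# A short proof of the Ferus–Kath correspondence for extrinsic symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kath proved that full extrinsic symmetric spaces in a possibly degenerate inner product space correspond bijectively to certain Lie algebras with an involution and a derivation $D$. The main work in her proof, as in its predecessors, is to verify the Jacobi identity. We show that this verification can be omitted. Each point $x$ of the submanifold gives a derivation $D_x$ of the candidate bracket, and $D_x-D_y=\operatorname{ad}(x-y)$. Since derivations form a vector space, the Jacobi identity follows from the definition of fullness.

## 1. The theorem and what is new

Let $V$ be a finite-dimensional real vector space with a symmetric bilinear form $\langle\,,\rangle$, which may be indefinite or degenerate. An *isometry* is an invertible affine map whose linear part preserves the form. The Lie algebra of the isometry group consists of the affine vector fields $A(z)=A'z+A(0)$ with skew linear part $A'$. Its bracket is
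$$[A,B](z)=A'B(z)-B'A(z).\tag{1}$$

Let $M\subset V$ be a connected submanifold with non-degenerate tangent spaces. Then $V=T_xM\oplus N_xM$, where $N_xM=(T_xM)^\perp$. Let $P_x$ be the projection onto $T_xM$, and let
$$s_x(z)=z-2P_x(z-x)$$
be the reflection in the affine normal space. We call $M$ *extrinsic symmetric* if $s_x(M)=M$ for all $x\in M$, and *full* if it lies in no proper affine subspace.

As in [Ka], orbits of Lie groups count as submanifolds, so we allow injectively immersed ones. It is understood, as for any symmetric space, that $(x,y)\mapsto s_x(y)$ is a smooth map $M\times M\to M$. This is automatic for embedded submanifolds and for orbits.

**Definition** [Ka]. A *weak extrinsic symmetric triple*, or *triple* for short, is a finite-dimensional real Lie algebra $\mathfrak g$ with an invariant symmetric bilinear form, an isometric involutive automorphism $\theta$ and a skew derivation $D$, such that

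- $D\theta=-\theta D$ and $D^3=-D$;
- $[\mathfrak g_+^-,\mathfrak g_+^-]=\mathfrak g_+^+$;
- the form is non-degenerate on $\mathfrak g_+\oplus\mathfrak g_-^-$.

A lower sign gives the eigenvalue of $\theta$. An upper $+$ refers to $\ker D$, and an upper $-$ to $\ker(D^2+1)$. The word "weak" is dropped if the form is non-degenerate on $\mathfrak g$. The triple is *full* if $[\mathfrak g_+^-,\mathfrak g_-^-]=\mathfrak g_-^+$.

Since $D$ is a derivation, the formula
$$\phi(X)(z)=[X,z]-DX\qquad(X\in\mathfrak g_+,\ z\in\mathfrak g_-)$$
defines a homomorphism from $\mathfrak g_+$ to the isometry algebra of $\mathfrak g_-$. Let $G_+$ be the connected group of isometries with Lie algebra $\phi(\mathfrak g_+)$, and put $M_{\mathfrak g}=G_+(0)\subset\mathfrak g_-$.

**Theorem 1** (Kath [Ka, Theorem 5.1]). *Let $M\subset V$ be a full extrinsic symmetric space, with the origin chosen in $M$. Let $\mathfrak k$ be the Lie algebra of its transvection group. Then $\mathfrak g=\mathfrak k\oplus V$, with the structure defined in Section 3, is a weak extrinsic symmetric triple, and $M=M_{\mathfrak g}$. If $V$ is non-degenerate, then $\mathfrak g$ is an extrinsic symmetric triple.*

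**Theorem 2** (Kath [Ka, Sections 4 and 5]). *For every triple $\mathfrak g$, the orbit $M_{\mathfrak g}$ is extrinsic symmetric. It is full if and only if $\mathfrak g$ is full. Two triples are isomorphic if and only if their orbits are related by an isometry of the ambient spaces. Hence $\mathfrak g\mapsto M_{\mathfrak g}$ is a bijection from isomorphism classes of full triples to isometry classes of full extrinsic symmetric spaces.*

### Earlier proofs

The construction of $\mathfrak k\oplus V$ is due to Ferus [F1, F2], who treated Euclidean $V$ using Jordan triple systems. Eschenburg and Heintze [EH] gave a more elementary proof; see also the notes [E]. Naitoh [N] treated non-degenerate indefinite $V$ when the affine normal spaces have a common point. Kim [Ki] constructed the Lie algebra without that condition; see also Kim and Eschenburg [KE]. Kath [Ka] introduced the possibly outer derivation $D$ and proved the theorems above. I know of no simpler proof than hers in this generality.

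Kath checks the Jacobi identity in seven cases. She uses formulas for the tangent and normal curvature, the Bianchi identity and the Ricci equation. The hardest case is that of three normal vectors, where, as she explains, the earlier arguments need $V$ to be non-degenerate. She handles it by first proving that the second fundamental form spans the normal space and then expanding iterated brackets. Afterwards she checks in eight further cases that $D$ is a derivation.

### What is new

The statements and the construction are Kath's. The new contribution is the proof of Theorem 1, which reverses the order of the argument.

We first prove the derivation property, in three short cases and without the Jacobi identity. The bracket does not depend on a base point, so this gives a derivation $D_x$ for every $x\in M$. By definition $D_x-D_0=\operatorname{ad}x$, and $M$ spans $V$. Thus $\operatorname{ad}v$ is a derivation for all $v\in V$, which gives the Jacobi identity.

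This removes all the Jacobi computations, together with the curvature formulas, the Bianchi and Ricci equations, and the result on the span of the second fundamental form. Degenerate $V$ needs no separate treatment.

Section 2 contains the classical facts on transvections from which Kath's proof also starts. She recalls or cites them, and we prove them for completeness. Section 3 is the new argument. Section 4 deduces Theorem 2 along the lines of [Ka]. No result about extrinsic symmetric spaces is assumed.

## 2. Classical facts on transvections

Let $M\subset V$ be full and extrinsic symmetric, with $0\in M$. Its *transvection group* $K$ is generated by the products $s_xs_y$ with $x,y\in M$.

Let $\mathfrak i$ be the Lie algebra of infinitesimal isometries of $V$ that are tangent to $M$. Conjugation by $s_x$ is an involution of $\mathfrak i$. We call its $+1$ and $-1$ eigenvectors *even* and *odd* at $x$. Write $\mathfrak m_x$ for the space of odd fields, and put $\mathfrak h_x=[\mathfrak m_x,\mathfrak m_x]$.

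Parts (a) and (b) below are standard (compare [L, EH]). The form in (c) is that of Cahen and Parker [CP].

**Lemma.**

**(a)** *Even fields vanish at $x$. For each $u\in T_xM$ there is exactly one $\tau_u\in\mathfrak m_x$ with $\tau_u(x)=u$. Its linear part maps $T_xM$ into $N_xM$ and $N_xM$ into $T_xM$, and*
$$\tau_u'v=\tau_v'u\qquad(u,v\in T_xM).\tag{2}$$

**(b)** *$K$ is a connected Lie group acting transitively on $M$. Its Lie algebra is $\mathfrak k=\mathfrak h_x\oplus\mathfrak m_x$, for every $x\in M$.*

**(c)** *$\mathfrak k$ has a unique invariant symmetric bilinear form such that*
$$\langle\tau_u,A\rangle=\langle u,A(x)\rangle\qquad(x\in M,\ u\in T_xM,\ A\in\mathfrak k).\tag{3}$$
*This form is non-degenerate.*

*Proof.* A Killing field on a connected pseudo-Riemannian manifold is zero if it vanishes at one point together with its covariant derivative [O, Chapter 9]. An affine field that vanishes on $M$ is zero, by fullness. So for $A\in\mathfrak i$,
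$$A(x)=0\ \text{ and }\ A'(T_xM)\subset N_xM\quad\Longrightarrow\quad A=0.\tag{4}$$

(a) Let $S$ be the linear part of $s_x$. Conjugation by $s_x$ replaces $A(x)$ by $SA(x)=-A(x)$, and $A'$ by $SA'S$. Hence even fields vanish at $x$, and the linear parts of odd fields interchange tangent and normal vectors. By (4), an odd field is determined by its value at $x$.

Choose a curve $c$ in $M$ with $c(0)=x$ and $\dot c(0)=u$, and put
$$\tau_u=\frac12\,\frac{d}{dt}\Big|_{t=0}s_{c(t)}s_x\ \in\mathfrak i.\tag{5}$$
This field is odd, because conjugation by $s_x$ inverts $s_{c(t)}s_x$. Its value at $x$ is $u$, because $s_{c(t)}(x)=x+2P_{c(t)}(c(t)-x)$. Equation (2) says that the even field $[\tau_u,\tau_v]$ vanishes at $x$.

(b) The subalgebra generated by $\mathfrak m_x$ is $\mathfrak h_x\oplus\mathfrak m_x$. The corresponding connected group $K_x$ is therefore generated by $\exp\mathfrak m_x$. For small $u$, the points $y=\exp(\tau_u)x$ fill a neighbourhood of $x$ in $M$, and $\exp\tau_u$ carries a neighbourhood of $x$ in $M$ to one of $y$. Hence
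$$s_ys_x=\exp(\tau_u)\,s_x\exp(-\tau_u)\,s_x=\exp(2\tau_u).\tag{6}$$

It follows that $K_x\subset K$. In particular $\exp\tau_u$ preserves $M$, so $K_y=\exp(\tau_u)K_x\exp(-\tau_u)=K_x$. Since $M$ is connected, $K_x=K_0$ for all $x$. The orbits of $K_0$ in $M$ are open, so it is transitive. By (6), the equivalence relation $s_ys_x\in K_0$ has open classes, so it holds for all $x,y$. Thus $K_0=K$.

(c) Work first at $x=0$. For $B\in\mathfrak h_0$, the field $[B,\tau_u]$ is odd with value $B'u$, so it equals $\tau_{B'u}$. Thus (3) and invariance force
$$\mathfrak h_0\perp\mathfrak m_0,\qquad\langle\tau_u,\tau_v\rangle=\langle u,v\rangle,\qquad\langle B,[\tau_u,\tau_v]\rangle=\langle B'u,v\rangle.\tag{7}$$

Take (7) as the definition. For $B=[\tau_p,\tau_q]$ we have
$$\langle B'u,v\rangle=\langle\tau_p'u,\tau_q'v\rangle-\langle\tau_q'u,\tau_p'v\rangle.$$
By (2), this is unchanged when $(p,q)$ and $(u,v)$ are exchanged. It therefore defines a symmetric form on $\Lambda^2T_0M$. This form factors through $\Lambda^2T_0M\to\mathfrak h_0$ in the first argument, hence in both. So (7) is well defined and symmetric. It is non-degenerate by (4).

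The last equation in (7) says that $\operatorname{ad}\tau_u$, which interchanges $\mathfrak h_0$ and $\mathfrak m_0$, is skew. The $\tau_u$ generate $\mathfrak k$, so the form is invariant under $\mathfrak k$ and hence under $K$. Equation (3) holds at $0$ by definition, and at every other point by $K$-invariance and transitivity. ∎

## 3. Proof of Theorem 1

### The construction

Let $\mathfrak g=\mathfrak k\oplus V$ be the orthogonal sum, with $\theta=1$ on $\mathfrak k$ and $\theta=-1$ on $V$. Throughout, $A,B\in\mathfrak k$ and $u,v,w\in V$. Extend the bracket of $\mathfrak k$ to an antisymmetric bilinear product on $\mathfrak g$ by
$$[A,v]=A'v,\qquad[v,w]\in\mathfrak k,\quad\langle[v,w],A\rangle=\langle A'v,w\rangle.\tag{8}$$
For each $x\in V$ define a linear map $D_x:\mathfrak g\to\mathfrak g$ by
$$D_xA=-A(x),\qquad D_xv\in\mathfrak k,\quad\langle D_xv,A\rangle=\langle A(x),v\rangle.\tag{9}$$
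Both definitions make sense because $\mathfrak k$ is non-degenerate.

Directly from the definitions, $\theta$ preserves the product and the form, the trilinear form $\Omega(X,Y,Z)=\langle[X,Y],Z\rangle$ is alternating, and $D_x$ is skew and anticommutes with $\theta$. For $x\in M$ the vector $A(x)$ is tangent, so (3) gives
$$D_xv=\tau_{P_xv}\in\mathfrak m_x.\tag{10}$$

Put $D=D_0$. Then
$$Du=\tau_u,\quad D\tau_u=-u\quad(u\in T_0M),\qquad D=0\ \text{ on }\ \mathfrak h_0\oplus N_0M.\tag{11}$$
These are exactly the data of [Ka, Section 5].

### Step 1. For each $x\in M$, the map $D_x$ is a derivation

Put $E(X,Y)=D_x[X,Y]-[D_xX,Y]-[X,D_xY]$. Since $D_x$ is skew,
$$\langle E(X,Y),Z\rangle=-\Omega(D_xX,Y,Z)-\Omega(X,D_xY,Z)-\Omega(X,Y,D_xZ).\tag{12}$$
This expression is alternating in $X,Y,Z$.

*Two arguments in $\mathfrak k$.* By (1),
$$E(A,B)=-[A,B](x)-B'A(x)+A'B(x)=0.$$

*One argument in $\mathfrak k$.* The element $E(A,v)$ lies in $\mathfrak k$, and $\langle E(A,v),B\rangle=-\langle E(A,B),v\rangle=0$ for all $B$. So $E(A,v)=0$.

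*No argument in $\mathfrak k$.* Write $P=P_x$. By (10),
$$E(u,v)=-[u,v](x)-\tau_{Pu}'v+\tau_{Pv}'u.$$
The first term is tangent at $x$. The normal component of the rest is $-\tau_{Pu}'Pv+\tau_{Pv}'Pu$, which is zero by (2). Thus $E(u,v)\in T_xM$.

Consequently the alternating form $\langle E(u,v),w\rangle$ vanishes whenever one of its arguments is normal. It also vanishes when all three are tangent, since each term of (12) then pairs a normal vector, such as $\tau_u'v$, with a tangent vector. So $E(u,v)$ lies in $T_xM$ and is orthogonal to $T_xM$. Hence $E(u,v)=0$.

### Step 2. The Jacobi identity

Since $A(x)-A(0)=A'x$, definitions (8) and (9) give
$$(D_x-D_0)A=-A'x=[x,A],\qquad\langle(D_x-D_0)v,A\rangle=\langle A'x,v\rangle=\langle[x,v],A\rangle.$$
That is,
$$\boxed{\,D_x-D_0=\operatorname{ad}x.\,}\tag{13}$$

By Step 1, $\operatorname{ad}x$ is a derivation for every $x\in M$. As $M$ is full, it spans $V$, so $\operatorname{ad}v$ is a derivation for every $v\in V$. This is the Jacobi identity for any three elements of which at least one lies in $V$. For three elements of $\mathfrak k$ it holds because $\mathfrak k$ is a Lie algebra.

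### Step 3. Conclusion

We have shown that $\mathfrak g$ is a Lie algebra with an invariant form and that $D$ is a derivation. From (11) we read off $D^3=-D$ and
$$\mathfrak g_+^+=\mathfrak h_0,\qquad\mathfrak g_+^-=\mathfrak m_0,\qquad\mathfrak g_-^+=N_0M,\qquad\mathfrak g_-^-=T_0M.$$
Thus $[\mathfrak g_+^-,\mathfrak g_+^-]=\mathfrak g_+^+$. The form is non-degenerate on $\mathfrak k\oplus T_0M$, and on all of $\mathfrak g$ if $V$ is non-degenerate. Finally $\phi(A)(z)=A'z+A(0)=A(z)$, so $G_+=K$ and $M_{\mathfrak g}=K(0)=M$. ∎

**Remark.** Suppose that $K$ fixes a point $c\in V$, for instance the centre of mass of a compact $M$ in Euclidean space. Then $D_c=0$. Equation (13) holds for all $x\in V$, so $D=\operatorname{ad}\xi$ with $\xi=-c$. Moreover $M-c$ is the orbit of $\xi$ under the linear action of $K$. This is the description of Ferus and Naitoh. In [Ka, Remark 5.2] this instance of (13) is derived after the Lie algebra has been constructed. Here (13) is the reason that $\mathfrak g$ is a Lie algebra.

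## 4. Proof of Theorem 2

Let $\mathfrak g$ be any triple, and put $V=\mathfrak g_-$ and $M=M_{\mathfrak g}$. The map $\sigma=e^{\pi D}=1+2D^2$ is an isometric involutive automorphism commuting with $D$ and $\theta$. The four spaces $\mathfrak g_\pm^\pm$ are the joint eigenspaces of $\theta$ and $\sigma$, so they are mutually orthogonal. Note also that $\mathfrak g_+^-$ generates $\mathfrak g_+$.

**The orbit is extrinsic symmetric.** The space $T_0M=D\mathfrak g_+=\mathfrak g_-^-$ is non-degenerate, and $N_0M=\mathfrak g_-^+$. Hence $s_0=\sigma|_V$. Since $s_0\,\phi(X)\,s_0=\phi(\sigma X)$, the reflection $s_0$ normalizes $G_+$. It fixes $0$, so it preserves $M$. The same holds at every point by homogeneity.

**Fullness.** The affine hull of $M$ is the smallest $G_+$-invariant linear subspace of $V$. A linear subspace is $G_+$-invariant exactly when it contains $D\mathfrak g_+=\mathfrak g_-^-$ and is stable under $\operatorname{ad}\mathfrak g_+^-$. Since $[\mathfrak g_+^-,\mathfrak g_-^+]\subset\mathfrak g_-^-$, the smallest such subspace is $\mathfrak g_-^-\oplus[\mathfrak g_+^-,\mathfrak g_-^-]$. So $M$ is full if and only if $\mathfrak g$ is full.

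**The orbit determines the triple.** The ideal $\ker\phi$ of $\mathfrak g_+$ lies in $\ker D$. Its orthogonal complement in $\mathfrak g_+$ is therefore an ideal containing $\mathfrak g_+^-$, and so equals $\mathfrak g_+$. By non-degeneracy, $\phi$ is injective. Identify $\mathfrak g_+$ with its image, so that $[A,v]=A'v$ and $DA=-A(0)$.

For $u\in T_0M$, the field $A=Du$ is odd at $0$ and satisfies $A(0)=u$. With $c(t)=\exp(tA)(0)$ we get $s_{c(t)}s_0=\exp(2tA)$, as in (6). Hence $Du$ is the field $\tau_u$ given by (5). That formula depends only on $M$ and $u$ and makes sense without fullness. All the data of the triple are now determined by $(V,M,0)$:

- $\mathfrak g_+$ is the Lie algebra generated by the fields $\tau_u$.
- Its form is given by (7), since it is invariant and $D$ is a skew derivation.
- The remaining brackets are given by (8), by invariance.
- $D$ is the map $D_0$ of (9), by skewness.

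Thus a linear isometry $f$ carrying $M_{\mathfrak g_1}$ onto $M_{\mathfrak g_2}$ induces an isomorphism $\operatorname{Ad}(f)\oplus f$ of the triples. Any isometry carrying one orbit onto the other can be made linear by composing it with an element of the group $G_+$ of $\mathfrak g_2$. Conversely, an isomorphism of triples intertwines the maps $\phi$, so it restricts to an isometry carrying one orbit onto the other.

The map $\mathfrak g\mapsto M_{\mathfrak g}$ on classes of full objects is therefore well defined and injective. It is surjective by Theorem 1 and the fullness criterion. ∎
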